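\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{que}[theorem]{Question}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\sa}{\mathrm{Sa}}
\newcommand{\sn}{\mathrm{SN}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Transitivity of weak containment for flows of topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
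\maketitle

\begin{abstract}
We show that for a second countable Fubini group, weak containment is a pre-order on the class of all flows, and that for a second countable locally Roelcke precompact group, weak types classify all flows up to weak equivalence. Zucker proved these statements under regularity assumptions on the flows. Without such assumptions, both fail for a Roelcke precompact group of weight $\aleph_1$. We also show that weak containment need not be transitive for Polish groups: for an abelian Polish group, it is transitive exactly when the group is locally compact. These results answer several questions of Zucker.
\end{abstract}

\section{Introduction}

For unitary representations and for p.m.p.\ actions of a countable group, weak containment can be expressed by means of ultrapowers \cite{CKTD, BK}. From this point of view it is transitive because an ultrapower of an ultrapower is again an ultrapower. Zucker \cite{Z} introduced the corresponding relation for flows of a topological group $G$, writing $X\preceq_G Y$ when $X$ is a factor of an equicontinuous ultracopower of $Y$. These ultracopowers, which are analogous to a construction of Ben Yaacov and Goldbring \cite{BYG}, have since been applied to universal minimal flows by Basso and Zucker \cite{BZ}. Equicontinuity does not behave well under iteration, so it is not clear that $\preceq_G$ is transitive.

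The main results of \cite{Z} deal with this by restricting both the group and the flows. For \emph{Fubini} groups, $\preceq_G$ is a pre-order on the cofinally seminorm respecting flows \cite[Proposition 5.2 and Theorem 6.17]{Z}. For the smaller class of \emph{locally Roelcke precompact} (LRPC) groups, each flow $X$ has a combinatorial \emph{weak type} $\tp_G(X)$, and if $Y$ is an Urysohn flow, then $X\preceq_G Y$ iff $\tp_G(X)\subseteq \tp_G(Y)$ \cite[Theorem 8.5]{Z}. The conditions on the flows are automatic when $G$ is locally compact. We remove them for all second countable groups.

\begin{theorem*}
Let $G$ be a second countable group.
\begin{enumerate}
\item If $G$ is Fubini, then $\preceq_G$ is a pre-order on the class of all $G$-flows.
\item If $G$ is LRPC, then for all $G$-flows $X$ and $Y$, we have $X\preceq_G Y$ iff $\tp_G(X)\subseteq\tp_G(Y)$.
\end{enumerate}
\end{theorem*}

Both items apply, for instance, to $S_\infty$ and to the unitary group of $\ell^2$. The method of \cite{Z} is to show that a flow is \emph{Fubini}, meaning that its iterated ultracopowers are canonically ultracopowers. That method cannot give the theorem, since both of these groups turn out to have flows which are not Fubini. Instead we change the ultrafilter (Theorem~\ref{Thm:Reindex}).

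One would like to drop the remaining hypotheses, and to extend the compact spaces of weak types of \cite[Theorem 8.7]{Z} to all flows. The second half of the paper shows that this is impossible.
\begin{itemize}
\item Transitivity fails for every Polish group which is not locally bounded, and for every Polish SIN group which is not locally compact (Corollary~\ref{Cor:SIN}). It can fail even when the largest of the three flows is the Samuel compactification (Theorem~\ref{Thm:MALG}).
\item Both items of the theorem fail for a Roelcke precompact group of weight $\aleph_1$, and for a metrizable LRPC group (Theorem~\ref{Thm:Uncountable}).
\item For $S_\infty$ and many other Polish LRPC groups, the weak type of an ultracoproduct is not determined by the weak types of its terms (Theorem~\ref{Thm:SNLC}).
\end{itemize}
In particular, we answer all three parts of \cite[Question 5.14]{Z}: there is a group which is not weakly Fubini, there are flows which are not weakly Fubini, and there are LRPC groups with flows which are not Fubini. Finally, it is suggested at the end of \cite{Z} that every Roelcke precompact group might have weak Dynamical Property (T). We show that only precompact groups have it.

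\subsection{Notation and conventions}

Groups and spaces are Hausdorff, and a \emph{$G$-flow} is a non-empty compact space with a continuous left action of $G$. We fix a base $\cN(G)$ of symmetric open neighborhoods of the identity $e_G$. An ultrafilter on a directed set is \emph{cofinal} if it contains every tail. The \emph{oscillation} of a function on a set is the diameter of the image of that set.

If $X$ is a $G$-flow, then $G$ acts on $\rmC(X)$ on the right by $(fg)(x)=f(gx)$. Given $U\subseteq G$, put
$$\Delta_U(f)=\sup_{u\in U}\|fu-f\|.$$
An \emph{embedding} of function algebras is an isometric, unital, $G$-equivariant $*$-homomorphism. Thus $X$ is a factor of $Y$ iff $\rmC(X)$ embeds into $\rmC(Y)$.

A \emph{semi-norm} is a bounded, continuous, symmetric, subadditive function $\sigma\colon G\to[0,\infty)$ with $\sigma(e_G)=0$. The semi-norms form a directed set $\sn(G)$ under the pointwise order. By the Birkhoff--Kakutani construction, for each $V\in\cN(G)$ there is a semi-norm $\sigma\le 1$ which equals $1$ off $V$. We call $f\in \rmC(X)$ \emph{$\sigma$-orbit-Lipschitz} if $\|fg-f\|\le\sigma(g)$ for all $g\in G$. Regarded as a function on $G$, every semi-norm $\tau$ satisfies
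\begin{equation}\label{Eq:SN}
\|\tau g-\tau\|=\sup_{h\in G}|\tau(gh)-\tau(h)|=\tau(g),
\end{equation}
so it extends continuously to the Samuel compactification $\sa(G)$.

\section{Ultracopowers and asymptotic equicontinuity}

We first recall the constructions of \cite[Sections 4 and 5]{Z} in their dual form. Let $\langle X_i:i\in I\rangle$ be $G$-flows and let $\cU$ be an ultrafilter on $I$. All tuples of functions will be uniformly bounded. Given $p_i\in\rmC(X_i)$, we write $(p_i)_\cU$ for the class of $(p_i)_{i\in I}$ in the $C^*$-algebra ultraproduct, whose norm is $\lim_\cU\|p_i\|$. The tuple is \emph{equicontinuous} if
$$\inf_{U\in\cN(G)}\sup_{i\in I}\Delta_U(p_i)=0,$$
or equivalently, if all the $p_i$ are $\sigma$-orbit-Lipschitz for a single $\sigma\in\sn(G)$. The classes of equicontinuous tuples form the algebra of continuous functions on a $G$-flow $\Sigma^G_\cU X_i$, the \emph{ultracoproduct}. When every $X_i$ is $Y$, this is the \emph{ultracopower} $\Sigma^G_\cU Y$. If a function on $\Sigma_\cU^G X_i$ has values in a compact convex subset of $\mathbb{C}$, then composing with the nearest point retraction gives representatives with values in the same set.

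We write $X\preceq_G Y$ if $X$ is a factor of an ultracopower of $Y$, and $X\sim_G Y$ if $X\preceq_G Y\preceq_G X$. Constant tuples show that every factor of $Y$ is weakly contained in $Y$.

Let $\cV$ be an ultrafilter on $J$, and let $\cU\otimes\cV$ be the ultrafilter on $I\times J$ along which limits are computed as $\lim_{i\to\cU}\lim_{j\to\cV}$. Call an array $(p_{ij})$ from $\rmC(Y)$ \emph{admissible} if each row $(p_{ij})_{j\in J}$ is equicontinuous and
\begin{equation}\label{Eq:Adm}
\lim_{g\to e_G}\ \sup_{i\in I}\ \lim_{j\to\cV}\|p_{ij}g-p_{ij}\|=0.
\end{equation}
Then $\rmC(\Sigma^G_\cU\Sigma^G_\cV Y)$ is the algebra of classes $(p_{ij})_{\cU\otimes\cV}$ of admissible arrays.

\begin{defin}[{\cite[Definition 5.1]{Z}}]
A $G$-flow $Y$ is \emph{Fubini} if for all $\cU$ and $\cV$, every admissible array has the same class as an equicontinuous array. It is \emph{weakly Fubini} if $\Sigma^G_\cU\Sigma^G_\cV Y\preceq_G Y$ for all $\cU$ and $\cV$. The group $G$ is \emph{(weakly) Fubini} if $\sa(G)$ is.
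\end{defin}

An embedding $\rmC(Y)\to\rmC(Y')$, applied coordinatewise, embeds $\rmC(\Sigma_\cU^G Y)$ into $\rmC(\Sigma_\cU^G Y')$. So if $X\preceq_G Y\preceq_G Z$, then $X$ is a factor of some $\Sigma_\cU^G\Sigma_\cV^G Z$. This gives the following, as in \cite[Proposition 5.2]{Z}.

\begin{fact}\label{Fact:WF}
If $X\preceq_G Y\preceq_G Z$ and $Z$ is weakly Fubini, then $X\preceq_G Z$.
\end{fact}

We now enlarge the ultracopower by asking for equicontinuity only in the limit. This condition comes from operator algebras, where it goes back to Kishimoto \cite{Ki}; see \cite[Definition 3.1]{T}.

\begin{defin}
A tuple $(p_i)_{i\in I}$ from $\rmC(Y)$ is \emph{$\cU$-equicontinuous} if
$$\inf_{U\in\cN(G)}\lim_{i\to\cU}\Delta_U(p_i)=0.$$
We write $\cA_\cU(Y)$ for the set of classes of such tuples.
\end{defin}

Each $\Delta_U$ is subadditive and satisfies
$$\Delta_U(\bar f)=\Delta_U(f)\le 2\|f\|,\qquad \Delta_U(ff')\le\|f\|\Delta_U(f')+\|f'\|\Delta_U(f),$$
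and $\Delta_U(fg)=\Delta_{gUg^{-1}}(f)$. Hence $\cU$-equicontinuity depends only on the class of a tuple, and $\cA_\cU(Y)$ is a $G$-invariant unital $C^*$-algebra on which $G$ acts continuously. Its Gelfand space is a $G$-flow $\widetilde\Sigma^G_\cU Y$, which we call an \emph{asymptotic ultracopower} of $Y$. It factors onto $\Sigma_\cU^G Y$.

The next theorem is the source of our positive results. Its proof is a reindexing argument, in the spirit of those used for ultrapowers of von Neumann algebras \cite{O}. The point is to take all approximations of a given accuracy from one finite set. An asymptotically equicontinuous family then has only finitely many exceptional members at each scale, so it is equicontinuous.

\begin{theorem}\label{Thm:Reindex}
Let $G$ be second countable and let $Y$ be a $G$-flow. There is a metrizable factor $Y_0$ of $Y$ such that $\widetilde\Sigma^G_\cU Y\preceq_G Y_0$ for every ultrafilter $\cU$. In particular, $\widetilde\Sigma^G_\cU Y\preceq_G Y$ and $Y\sim_G Y_0$.
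\end{theorem}

\begin{proof}
Fix a countable dense subgroup $H\le G$ and a base $\langle U_m:m<\omega\rangle$ at $e_G$. A \emph{term} in $r$ variables is a polynomial over $\mathbb{Q}(\sqrt{-1})$ in the symbols $x_kh$ and $\ol{x_kh}$, where $k<r$ and $h\in H$. List the terms as $\langle t_\ell:\ell<\omega\rangle$, where $t_\ell$ has $r_\ell$ variables.

Let $n\geq 1$, and let $\vec y=(y_0,\dots,y_{n-1})$ be a tuple from the unit ball of $\rmC(Y)$. Let $\pi_n(\vec y)$ be the finite list consisting of the numbers
$$\|t_\ell(y_{k_0},\dots,y_{k_{r_\ell-1}})\|\quad(\ell,k_0,\dots,k_{r_\ell-1}<n)\qquad\text{and}\qquad \Delta_{U_m}(y_k)\quad(m,k<n).$$
The range of $\pi_n$ is a bounded subset of a finite-dimensional space. So there is a finite set $D_n$ of $n$-tuples such that each point of the closure of this range is within $1/n$, in every coordinate, of some $\pi_n(\vec y)$ with $\vec y\in D_n$. The $H$-translates of the entries of members of $\bigcup_nD_n$ generate a separable, $G$-invariant, unital $C^*$-subalgebra of $\rmC(Y)$. Let $Y_0$ be the corresponding metrizable factor.

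Now fix $\cU$, and let $B$ be the unit ball of $\cA_\cU(Y)$. For each $a\in B$, choose a representative $(a_i)_{i\in I}$ with $\|a_i\|\le 1$. Let $K$ be the directed set of non-empty finite subsets of $B$, and let $\cW$ be a cofinal ultrafilter on $K$. Given $s=\{a^0,\dots,a^{n-1}\}\in K$ of size $n$, choose $\vec y\in D_n$ with
$$\Big\|\pi_n(\vec y)-\lim_{i\to\cU}\pi_n(a_i^0,\dots,a_i^{n-1})\Big\|_\infty\le 1/n.$$
Put $q_s(a^k)=y_k$ for $k<n$, and put $q_s(a)=0$ for $a\in B\setminus s$.

We claim that $(q_s(a))_{s\in K}$ is equicontinuous for each $a\in B$. Given $\epsilon>0$, find $m$ with $\lim_\cU\Delta_{U_m}(a_i)<\epsilon$, and fix an integer $N>\max\{m,1/\epsilon\}$. If $|s|\ge N$, then $\Delta_{U_m}(q_s(a))<2\epsilon$. If $|s|<N$, then $q_s(a)$ is $0$ or an entry of a member of $D_1\cup\dots\cup D_{N-1}$. There are only finitely many such functions, so some neighborhood $U\subseteq U_m$ satisfies $\Delta_U(q_s(a))<2\epsilon$ for all $s\in K$. This proves the claim.

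We may therefore define $\theta(a)=(q_s(a))_\cW\in\rmC(\Sigma_\cW^G Y_0)$. Suppose $\vec b\in B^{r_\ell}$. Whenever $s$ contains the entries of $\vec b$ and $|s|>\ell$, the norms of $t_\ell(q_s(\vec b))$ and $t_\ell(\vec b)$ differ by at most $1/|s|$. Hence
$$\|t(\theta(\vec b))\|=\|t(\vec b)\|\quad\text{for every term $t$ and every tuple $\vec b$ from $B$.}$$
Every member of $\cA_\cU(Y)$ has the form $t(\vec b)$, and terms are closed under differences, products, conjugation and translation by $H$. So $t(\vec b)\mapsto t(\theta(\vec b))$ is a well-defined, isometric, unital, $H$-equivariant $*$-homomorphism over $\mathbb{Q}(\sqrt{-1})$. By continuity it is $\mathbb{C}$-linear and $G$-equivariant. Thus $\cA_\cU(Y)$ embeds into $\rmC(\Sigma_\cW^G Y_0)$.

The last assertion follows, since $\rmC(Y)\subseteq\cA_\cU(Y)$ and $\rmC(\Sigma_\cW^G Y_0)\subseteq\rmC(\Sigma_\cW^G Y)$.
\end{proof}

\section{Fubini groups}

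\begin{theorem}\label{Thm:Fubini}
If $G$ is second countable and Fubini, then every $G$-flow is weakly Fubini. Consequently $\preceq_G$ is a pre-order on the class of all $G$-flows, and $\sim_G$ is an equivalence relation each of whose classes contains a metrizable flow.
\end{theorem}

\begin{proof}
Let $Y$ be a $G$-flow and let $(p_{ij})$ be an admissible array from $\rmC(Y)$. Define semi-norms by $\tau_{ij}(g)=\|p_{ij}g-p_{ij}\|$, and view them in $\rmC(\sa(G))$. By \eqref{Eq:SN},
$$\|\tau_{ij}g-\tau_{ij}\|=\|p_{ij}g-p_{ij}\|\quad\text{for all }g\in G,$$
so $(\tau_{ij})$ is admissible. Since $\sa(G)$ is Fubini, $(\tau_{ij})$ has the same class as an equicontinuous array, and in particular it is $(\cU\otimes\cV)$-equicontinuous. As $\Delta_U(p_{ij})=\Delta_U(\tau_{ij})$ for every $U$, the same holds for $(p_{ij})$. Thus $\rmC(\Sigma_\cU^G\Sigma_\cV^G Y)\subseteq\cA_{\cU\otimes\cV}(Y)$. Now apply Theorem~\ref{Thm:Reindex} and Fact~\ref{Fact:WF}.
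\end{proof}

We will see that the converse holds for Polish SIN groups. It does not hold in general.

\begin{prop}\label{Prop:NotNecessary}
There is a Polish group which is not Fubini, but all of whose flows are weakly Fubini.
\end{prop}

\begin{proof}
Let $t_m$ be the operator on real $\ell^2$ which fixes the first $m$ coordinates and halves the others. Let $\Gamma$ be the discrete abelian group generated by the $t_m$, and put $G=\ell^2\rtimes\Gamma$. The open balls $B_r\subseteq\ell^2$ about $0$ form a base at $e_G$. Fix a non-principal ultrafilter $\cM$ on $\omega$.

For $i,j<\omega$, let $\tau_{ij}$ be the semi-norm which equals $\min\{1,i|v_j|\}$ at $v\in\ell^2$ and equals $1$ off $\ell^2$. This array is admissible for $\cU=\cV=\cM$, but $\Delta_{B_r}(\tau_{ij})=\min\{1,ir\}$. So it is not $(\cM\otimes\cM)$-equicontinuous, and $G$ is not Fubini.

Now let $Y$, $\cU$ and $\cV$ be arbitrary. Let $\cW=\cM\otimes\cU\otimes\cM\otimes\cV$, an ultrafilter on quadruples $(m,i,n,j)$. The formula
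$$\theta\big((p_{ij})_{\cU\otimes\cV}\big)=(p_{ij}t_m^n)_\cW$$
defines an isometric unital $*$-homomorphism on $\rmC(\Sigma_\cU^G\Sigma_\cV^G Y)$. Since $t_m^n[B_r]\subseteq (B_r\cap\mathbb{R}^m)+B_{2^{-n}r}$, we have
$$\Delta_{B_r}(p_{ij}t_m^n)\le\Delta_{B_r\cap\mathbb{R}^m}(p_{ij})+\Delta_{B_{2^{-n}r}}(p_{ij}).$$
Fix $m$ and $i$, and take the limit in $j$ and then in $n$. Row $i$ is equicontinuous, so the second summand vanishes. For the same reason, and because $B_r\cap\mathbb{R}^m$ is totally bounded, the limit of the first summand is at most $\sup_{g\in B_r}\lim_{j\to\cV}\|p_{ij}g-p_{ij}\|$. By \eqref{Eq:Adm}, $\theta$ takes values in $\cA_\cW(Y)$.

Each element of $\Gamma$, and each finitely supported vector, commutes with $t_m$ for all large $m$. These elements generate a dense subgroup, so $\theta$ is $G$-equivariant. Theorem~\ref{Thm:Reindex} now gives $\Sigma_\cU^G\Sigma_\cV^G Y\preceq_G Y$.
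\end{proof}

\section{Weak types for arbitrary flows of LRPC groups}

A set $U\subseteq G$ is \emph{Roelcke precompact} (RPC) if for each $V\in\cN(G)$ there is a finite $F\subseteq G$ with $U\subseteq VFV$. One can then take $F\subseteq U$ \cite[Lemma 5.9]{Z}. The group is \emph{LRPC} if some member of $\cN(G)$ is RPC, in which case the RPC members form a base at $e_G$. Every LRPC group is Fubini \cite[Proposition 5.11]{Z}.

For a $G$-flow $X$, let $R_U^X$ be the closure of $\{(x,ux):x\in X,\ u\in U\}$ in $X^2$. Note that
\begin{equation}\label{Eq:RU}
|f(x)-f(x')|\le\Delta_U(f)\quad\text{whenever }f\in\rmC(X)\text{ and }(x,x')\in R_U^X.
\end{equation}
The following rephrases \cite[Definition 8.4]{Z}, with the separation relation as it is used in the proof of \cite[Theorem 8.5]{Z}.

\begin{defin}
A \emph{configuration} consists of some $n<\omega$, a family of \emph{covering demands} $S\subseteq\{0,\dots,n-1\}$, and finitely many \emph{separation demands} $(k,\ell,g,U)$, where $k,\ell<n$, $g\in G$, and $U\in\cN(G)$ is RPC. A \emph{realization} in $X$ is a tuple of distinct non-empty open sets $A_0,\dots,A_{n-1}\subseteq X$ such that
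$$\bigcup_{k\in S}A_k=X\qquad\text{and}\qquad(\ol{gA_k}\times\ol{A_\ell})\cap R_U^X=\emptyset$$
for all demands of the two kinds. The \emph{weak type} $\tp_G(X)$ is the set of configurations realized in $X$.
\end{defin}

For every LRPC group, weak types describe exactly the factors of asymptotic ultracopowers.

\begin{theorem}\label{Thm:Types}
Let $G$ be LRPC and let $X$ and $Y$ be $G$-flows. The following are equivalent.
\begin{enumerate}
\item $\tp_G(X)\subseteq\tp_G(Y)$.
\item $X$ is a factor of an asymptotic ultracopower of $Y$.
\end{enumerate}
These conditions follow from $X\preceq_G Y$. If $G$ is second countable, they are equivalent to $X\preceq_G Y$, and so $X\sim_G Y$ iff $\tp_G(X)=\tp_G(Y)$.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$: Let $I$ be the set of quadruples $i=(P,F,N,\epsilon)$, where $P\subseteq\rmC(X)$ is finite, $F\subseteq G$ is finite and contains $e_G$, $N$ is a finite set of RPC members of $\cN(G)$, and $\epsilon>0$. Direct $I$ by enlarging $P$, $F$, $N$ and decreasing $\epsilon$, and let $\cU$ be cofinal.

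Fix $i\in I$. Cover $X$ by distinct non-empty open sets $A_0,\dots,A_{n-1}$ such that $fg$ has oscillation at most $\epsilon$ on each $\ol{A_k}$, for all $f\in P$ and $g\in F$. Pick $x_k\in A_k$. Form the configuration which demands that the $n$ sets cover, and which contains every separation demand with $g\in F$ and $U\in N$ that the $A_k$ satisfy. By (1), it has a realization $B_0,\dots,B_{n-1}$ in $Y$. Choose a partition of unity $(\lambda_k)_{k<n}$ on $Y$ with $\lambda_k=0$ off $B_k$, and define
$$T_i\colon\rmC(X)\to\rmC(Y),\qquad T_if=\sum_{k<n}f(x_k)\lambda_k.$$
This is a unital, $*$-preserving, linear contraction.

Let $f\in P$, $g\in F$ and $U\in N$, and put $c=\Delta_U(f)+2\epsilon$. Suppose $y\in B_k$, $u\in U$ and $ugy\in B_\ell$. Then $(gy,ugy)\in(gB_k\times B_\ell)\cap R_U^Y$, so $(k,\ell,g,U)$ is not one of our demands. Hence there are $x\in\ol{A_k}$ and $x'\in\ol{A_\ell}$ with $(gx,x')\in R_U^X$, and \eqref{Eq:RU} gives
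\begin{equation}\label{Eq:Key}
|f(gx_k)-f(x_\ell)|\le c.
\end{equation}
Averaging with the weights $\lambda_k(y)\lambda_\ell(ugy)$, we get $|T_i(fg)(y)-(T_if)(ugy)|\le c$ for all $y\in Y$ and $u\in U$. The cases $g=e_G$ and $u=e_G$ read
\begin{equation}\label{Eq:Two}
\Delta_U(T_if)\le c\qquad\text{and}\qquad\|T_i(fg)-(T_if)g\|\le c.
\end{equation}
Taking $g=u=e_G$ in \eqref{Eq:Key} and averaging over $\ell$ alone, we also get
\begin{equation}\label{Eq:Three}
d_i(f):=\max_{k<n}\sup_{y\in B_k}|(T_if)(y)-f(x_k)|\le c.
\end{equation}

Put $\theta(f)=(T_if)_\cU$. For any fixed $f$, $g$ and RPC $U\in\cN(G)$, these estimates hold for $\cU$-many $i$. Moreover $\epsilon\to0$ along $\cU$, and $\Delta_U(f)$ can be made arbitrarily small by the choice of $U$. So \eqref{Eq:Two} shows that $\theta$ maps into $\cA_\cU(Y)$ and is equivariant, while \eqref{Eq:Three} shows that $\lim_\cU d_i(f)=0$. The $B_k$ cover $Y$, so
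$$\|T_i(ff')-T_if\cdot T_if'\|\le d_i(ff')+\|f'\|d_i(f)+\|f\|d_i(f').$$
They are non-empty, so $\|T_if\|\ge\|f\|-\epsilon-d_i(f)$ when $f\in P$. Hence $\theta$ is multiplicative and isometric, and is an embedding.
\vspace{3mm}

$(2)\Rightarrow(1)$: Let $\theta\colon\rmC(X)\to\cA_\cU(Y)$ be an embedding, and let $A_0,\dots,A_{n-1}$ realize a configuration in $X$. By shrinking finitely many covers, find compact sets $K_k\subseteq A_k$ which still satisfy the covering demands. By adding finitely many points, arrange that $K_k$ is non-empty and meets $A_k\setminus A_\ell$ whenever that set is non-empty. Choose continuous $p_k\colon X\to[0,1]$ equal to $1$ on $K_k$ and to $0$ off $A_k$. Then $\|p_k\|=1$, $\|p_k-p_\ell\|=1$ for $k\neq\ell$, and $\prod_{k\in S}(1-p_k)=0$ for each covering demand $S$.

Represent $\theta(p_k)$ by functions $p_{k,i}\colon Y\to[0,1]$, and put $B_{k,i}=\{y:p_{k,i}(y)>1/2\}$. The three identities above show that for $\cU$-many $i$, these sets are non-empty, are distinct, and satisfy the covering demands.

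Consider a separation demand $(k,\ell,g,U)$, and write $a_i=p_{k,i}g^{-1}$ and $b_i=p_{\ell,i}$. For $h\in U$ we have $(p_kg^{-1})\cdot(p_\ell h)=0$, so $\lim_\cU\|a_i\cdot(b_ih)\|=0$. Choose $V\in\cN(G)$ with $\lim_\cU(\Delta_V(a_i)+\Delta_V(b_i))<1/8$, and a finite $F\subseteq U$ with $U\subseteq VFV$. If $u=vhw$ with $v,w\in V$ and $h\in F$, then
$$\|a_i\cdot(b_iu)\|=\|(a_iw^{-1})\cdot(b_ivh)\|\le\|a_i\cdot(b_ih)\|+\Delta_V(a_i)+\Delta_V(b_i).$$
So for $\cU$-many $i$, we have $a_i(y)b_i(y')\le1/8$ for all $(y,y')\in R_U^Y$. On $\ol{gB_{k,i}}\times\ol{B_{\ell,i}}$ this product is at least $1/4$, so the demand is met. There are finitely many demands, so the configuration is realized in $Y$.
\vspace{3mm}

Finally, $X\preceq_G Y$ implies (2) because $\rmC(\Sigma_\cU^G Y)\subseteq\cA_\cU(Y)$. For second countable $G$, the converse is Theorem~\ref{Thm:Reindex}.
\end{proof}

\section{Polish groups for which transitivity fails}

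We regard non-empty compact subsets of $\mathbb{C}=\mathbb{R}^2$ as flows with the trivial action. For such a set $K$, an embedding of $\rmC(K)$ amounts to an invariant element with spectrum $K$. The spectrum of $(p_i)_\cU$ is the Hausdorff limit along $\cU$ of the ranges of the $p_i$. We therefore have:

\begin{fact}\label{Fact:Motionless}
$K\preceq_G Y$ iff there are an equicontinuous tuple $(p_i)_{i\in I}$ from $\rmC(Y)$ and an ultrafilter $\cU$ on $I$ such that $\lim_\cU p_i[Y]=K$ and $\lim_\cU\|p_ig-p_i\|=0$ for each $g\in G$.
\end{fact}

Let $S$ be the topologist's sine curve, in the form
$$S=\mathrm{cl}\{(t,\cos(\pi/t)):0<t\le1\}.$$
It is a Hausdorff limit of arcs, so $S\preceq_G[0,1]$ for every $G$. We will find flows which weakly contain $[0,1]$, but whose points are joined by paths too short to follow the oscillations of $S$.

\begin{defin}
A $G$-flow $Y$ is \emph{taut} if there are a point $y_0$, a dense set $D\subseteq Y$, and for each $y\in D$ a continuous path $\gamma_y\colon[0,1]\to Y$ from $y_0$ to $y$, with the following property. For each $U\in\cN(G)$ there is $\delta>0$ such that
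$$|f(\gamma_y(s))-f(\gamma_y(t))|\le2\Delta_U(f)$$
whenever $f\in\rmC(Y)$, $y\in D$ and $|s-t|\le\delta$.
\end{defin}

\begin{lemma}\label{Lem:Taut}
If $Y$ is taut, then $S\not\preceq_G Y$.
\end{lemma}

\begin{proof}
Suppose the maps $(a_i,b_i)\colon Y\to\mathbb{R}^2$ and the ultrafilter $\cU$ witness $S\preceq_G Y$ as in Fact~\ref{Fact:Motionless}. Choose $U$ with $\Delta_U(b_i)\le1/4$ for all $i$. Let $\delta$ be given by tautness, and fix an integer $n\ge2/\delta$. The only point of $S$ with first coordinate $1/k$ is $(1/k,(-1)^k)$. So we can fix $i$ such that:
\begin{itemize}
\item $a_i$ takes a value above $1/2$ and a value below $1/(n+2)$, hence does so on $D$;
\item if $2\le k\le n+2$ and $a_i(y)=1/k$, then $|b_i(y)-(-1)^k|<1/2$.
\end{itemize}
Joining two of the given paths at $y_0$, we obtain $\gamma\colon[0,2]\to Y$ with $a_i(\gamma(0))>1/2$ and $a_i(\gamma(2))<1/(n+2)$, such that $b_i\circ\gamma$ has oscillation at most $1$ on every interval of length $\delta$. For $2\le k\le n+2$, let $t_k$ be the first time at which $a_i\circ\gamma$ equals $1/k$. Then $t_k<t_{k+1}$, and the values of $b_i\circ\gamma$ at these two times differ by more than $1$. Hence $t_{k+1}-t_k>\delta$. Summing gives $t_{n+2}-t_2>n\delta\ge2$, a contradiction.
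\end{proof}

\begin{theorem}\label{Thm:MALG}
Let $G$ be the Lebesgue measure algebra of $[0,1]$, viewed as an abelian Polish group under symmetric difference with the metric $\mu(A\triangle B)$. Then $S\preceq_G[0,1]\preceq_G\sa(G)$, but $S\not\preceq_G\sa(G)$. In particular, $G$ is not weakly Fubini.
\end{theorem}

\begin{proof}
Let $G_n$ be the finite subgroup generated by the dyadic intervals of length $2^{-n}$, and put $p_n(A)=2\min_{B\in G_n}\mu(A\triangle B)$. Each $p_n$ is a semi-norm with range $[0,1]$ and $p_n\le2\mu$, and $p_n\to0$ pointwise. By \eqref{Eq:SN} and Fact~\ref{Fact:Motionless}, $[0,1]\preceq_G\sa(G)$.

For $A\in G$, put $\gamma_A(t)=A\cap[0,t]$. The points $\gamma_A(s)$ and $\gamma_A(t)$ differ by a group element of measure at most $|s-t|$. So $\sa(G)$ is taut, with $D=G$. Apply Lemma~\ref{Lem:Taut} and Fact~\ref{Fact:WF}.
\end{proof}

To treat groups which have no paths of their own, we use the standard flows of Lipschitz functions. For $\sigma\in\sn(G)$, let
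$$\rmL(\sigma)=\{\xi\in[0,1]^G:|\xi(gh)-\xi(h)|\le\sigma(g)\text{ for all }g,h\in G\},$$
with the topology of pointwise convergence and the action $(g\xi)(h)=\xi(hg)$. This is a $G$-flow, and it is metrizable when $G$ is separable. The constant functions are fixed points. Evaluation at $e_G$ is a $\sigma$-orbit-Lipschitz map from $\rmL(\sigma)$ onto $[0,1]$.

Borrowing a term from Banach space theory \cite{BD}, call $U\subseteq G$ \emph{limited} if every equicontinuous sequence of semi-norms which tends to $0$ pointwise on $G$ tends to $0$ uniformly on $U$.

\begin{theorem}\label{Thm:Limited}
Suppose $G$ is second countable and no neighborhood of $e_G$ is limited. Then there is a metrizable $G$-flow $Y$ with $S\preceq_G[0,1]\preceq_G Y$ and $S\not\preceq_G Y$.
\end{theorem}

\begin{proof}
Let $\langle U_m:m<\omega\rangle$ be a base at $e_G$. By passing to a subsequence, rescaling and truncating, we find for each $m$ an equicontinuous, pointwise null sequence of semi-norms $(\tau_{m,k})_{k<\omega}$ bounded by $1$, and elements $u_{m,k}\in U_m$ with $\tau_{m,k}(u_{m,k})=1$. Put
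$$\tau_k=\sup_{m<\omega}2^{-m}\tau_{m,k},\qquad\sigma_j=\sup_{k\ge j}\tau_k.$$
Both $(\tau_k)$ and $(\sigma_j)$ are equicontinuous, pointwise null sequences of semi-norms, and $\tau_k(u_{m,k})\ge2^{-m}$. Let $Y=\prod_{j<\omega}\rmL(\sigma_j)$. The functions $y\mapsto y_j(e_G)$ witness that $[0,1]\preceq_G Y$. It remains to show that $Y$ is taut.

For $y\in Y$ and $t\in[0,1]$, let $y\wedge t=(\min\{y_j,t\})_{j<\omega}$. Then $t\mapsto y\wedge t$ is a path from $0$ to $y$. Fix $m$ and $s\le t\le s+2^{-m}$, and write $u_k=u_{m,k}$. Define $z_k\in Y$ by
$$(z_k)_j=\min\{y_j,\ s+\tau_k,\ t\}\ \text{ for }j\le k,\qquad (z_k)_j=0\ \text{ for }j>k.$$
This is a point of $Y$ because $\tau_k\le\sigma_j$ for $j\le k$. Pass to a subsequence along which $u_ky$ converges, say to $y'$. For each $h\in G$ we have $\tau_k(h)\to0$ and $\tau_k(hu_k)\ge2^{-m}-\tau_k(h)$. Therefore
$$z_k\to y\wedge s,\qquad u_kz_k\to y'\wedge t,\qquad u_k(y\wedge t)\to y'\wedge t.$$
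So $(y\wedge s,\,y'\wedge t)$ and $(y\wedge t,\,y'\wedge t)$ both lie in $R_{U_m}^Y$. By \eqref{Eq:RU}, $|f(y\wedge s)-f(y\wedge t)|\le2\Delta_{U_m}(f)$ for every $f\in\rmC(Y)$, as required.
\end{proof}

A Polish group is \emph{SIN} if it has a compatible bi-invariant metric; abelian Polish groups are SIN. It is \emph{locally bounded} if there is $U\in\cN(G)$ such that for every $V\in\cN(G)$ we have $U\subseteq(VF)^kV$ for some finite $F$ and some $k$; see \cite{R}.

\begin{cor}\label{Cor:SIN}
Let $G$ be Polish. If $\preceq_G$ is transitive, then $G$ is locally bounded. If $G$ is SIN, then $\preceq_G$ is transitive iff $G$ is Fubini iff $G$ is locally compact.
\end{cor}

\begin{proof}
We use the semi-norms which appear in \cite[Proposition 5.13]{Z}. Fix finite symmetric sets $e_G\in F_1\subseteq F_2\subseteq\cdots$ with dense union. Given $\sigma\in\sn(G)$, put
$$\tau_j(g)=\inf\Big\{\frac kj+\sum_{r\le k}\sigma(v_r):g=v_0f_1v_1\cdots f_kv_k,\ k\geq 0,\ v_r\in G,\ f_r\in F_j\Big\}.$$
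Then $\tau_j\le\sigma$, and $\tau_j\le1/j$ on $F_j$, so $(\tau_j)$ is an equicontinuous, pointwise null sequence of semi-norms. Write $V=\{g:\sigma(g)<1\}$. If $\tau_j(g)<1$, then $g\in(VF_j)^jV$. If moreover $\sigma$ is conjugation-invariant, then collecting the $v_r$ on the left gives $g\in VF_j^j$.

Let $U\in\cN(G)$. If $G$ is not locally bounded, we can choose $\sigma$ so that no set $(VF_j)^jV$ contains $U$. If $G$ is SIN and not locally compact, then $U$ is not totally bounded, so we can choose a conjugation-invariant $\sigma$ so that no set $VF_j^j$ contains $U$. In both cases $\sup_U\tau_j\ge1$ for all $j$, so $U$ is not limited, and Theorem~\ref{Thm:Limited} applies. Finally, locally compact groups are LRPC, hence Fubini, and Theorem~\ref{Thm:Fubini} gives the remaining implication.
\end{proof}

We have not determined the exact class of Polish groups for which $\preceq_G$ is transitive. It properly contains the Polish Fubini groups, by Proposition~\ref{Prop:NotNecessary}, and each of its members has a limited neighborhood of the identity.

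\begin{que}
Does this class have an intrinsic description?
\end{que}

\section{Counterexamples for LRPC groups}

Call a sequence $(h_n)_{n\ge1}$ of continuous surjections from a $G$-flow $C$ onto $[0,1]$ \emph{slow} if $\Delta_G(h_n)\le1/n$ for all $n$. A slow sequence is equicontinuous, since for each $\epsilon>0$ only finitely many of its terms have $\Delta_G(h_n)>\epsilon$. So for non-principal $\cV$, the ultracopower $\Sigma_\cV^G C$ factors onto $[0,1]$.

The next lemma is a quantitative relative of the construction in \cite[Proposition 9.3]{Z}, where copies of a flow are glued in a line along fixed points.

\begin{lemma}\label{Lem:Gadget}
Suppose $U\subseteq G$ and $V\in\cN(G)$ satisfy $U\not\subseteq FVF$ for every finite $F\subseteq G$, and let $n\ge1$. Then there are a $G$-flow $E_{U,n}$ with a fixed point $0$ and a continuous surjection $h_{U,n}\colon E_{U,n}\to[0,1]$ such that $\Delta_G(h_{U,n})\le1/n$ and
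$$\|f-f(0)\|\le(n+1)\Delta_U(f)\quad\text{for all }f\in\rmC(E_{U,n}).$$
If $G$ is separable, then $E_{U,n}$ is metrizable.
\end{lemma}

\begin{proof}
Choose a semi-norm $\sigma\le1$ which equals $1$ off $V$. Let $E=E_{U,n}=\rmL(\sigma/n)$, and let $h_{U,n}$ be evaluation at $e_G$. Thus $E$ consists of the $[0,1]$-valued functions which are $1$-Lipschitz for the right-invariant pseudo-metric $\rho(a,b)=\sigma(ab^{-1})/n$.

We claim that $(\xi,\eta)\in R_U^E$ whenever $\xi,\eta\in E$ satisfy $|\xi(a)-\eta(b)|\le1/n$ for all $a,b\in G$. Let $F\subseteq G$ be finite and symmetric, and pick $u\in U\setminus FVF$. Then $\rho(bu,a)=1/n$ for all $a,b\in F$. So the function on $F\cup Fu$ given by $a\mapsto\xi(a)$ and $bu\mapsto\eta(b)$ is well defined and $1$-Lipschitz. Extend it to some $\zeta\in E$. The pair $(\zeta,u\zeta)$ agrees with $(\xi,\eta)$ on $F$, which proves the claim.

By the claim, each $\xi\in E$ is $R_U^E$-related to the constant $\xi(e_G)$, and that constant is joined to $0$ by $n$ further steps through constants. Now apply \eqref{Eq:RU}.
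\end{proof}

The \emph{wedge} of a family of flows $E_{U,n}$ is the subflow of their product consisting of the points with at most one non-zero coordinate. We view each $h_{U,n}$ as a function on the wedge through the corresponding projection.

Following Malicki \cite{M}, call $G$ \emph{strongly non-locally compact} if for every $U\in\cN(G)$ there is $V\in\cN(G)$ with $U\not\subseteq FVF$ for all finite $F$. He shows that the closed oligomorphic subgroups of $S_\infty$, the unitary group of $\ell^2$, and the isometry group of the Urysohn space have this property. Our later arguments need only the case of $S_\infty$, which is easy. Let $U_m$ be the pointwise stabilizer of $\{0,\dots,m-1\}$. Given a finite $F$, there is a finite $K\subseteq\omega$ with $|gK\cap K|\ge m+1$ for all $g\in FU_{m+1}F$, whereas some $u\in U_m$ has $|uK\cap K|\le m$.

\begin{theorem}\label{Thm:SNLC}
Let $G$ be strongly non-locally compact.
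\begin{enumerate}
\item For each $\sigma\in\sn(G)$ there is a $G$-flow $C_\sigma$ which carries a slow sequence, and on which every $\sigma$-orbit-Lipschitz function has oscillation at most $1/5$.
\item Some $G$-flow is not Fubini. If $G$ is second countable, it can be taken metrizable.
\item There are $G$-flows $X_i\sim_G X_i'$ for $i\in I$, and an ultrafilter $\cU$ on $I$, such that $\Sigma_\cU^G X_i$ is a singleton while $\Sigma_\cU^G X_i'$ factors onto $[0,1]$.
\end{enumerate}
In particular, if $G$ is also LRPC, then no Hausdorff topology on the set of all weak types satisfies $\lim_\cU\tp_G(X_i)=\tp_G(\Sigma_\cU^G X_i)$ for all tuples of flows and all $\cU$.
\end{theorem}

\begin{proof}
(1): Let $Y$ be the wedge of the $E_{U,n}$, where $n\geq 1$ and $U$ ranges over a base at $e_G$. If $G$ is second countable, take this base countable, so that $Y$ is metrizable. For each $\sigma$ and $n$, choose $U(\sigma,n)$ in the base on which $\sigma\le\frac{1}{10(n+1)}$. Let $C_\sigma\subseteq Y$ be the wedge of the $E_{U(\sigma,n),n}$ for $n\geq 1$, and put $p_{\sigma,n}=h_{U(\sigma,n),n}\in\rmC(Y)$. Then $(p_{\sigma,n})_{n\geq 1}$ is slow on both $Y$ and $C_\sigma$. By Lemma~\ref{Lem:Gadget}, a $\sigma$-orbit-Lipschitz function on $C_\sigma$ stays within $1/10$ of its value at $0$.
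\vspace{3mm}

(2): Let $\cU$ be a cofinal ultrafilter on $I=\sn(G)$, and let $\cV$ be a non-principal ultrafilter on the positive integers. The array $(p_{\sigma,n})$ is admissible. Suppose it has the same class as an array $(q_{\sigma,n})$ of $\sigma_0$-orbit-Lipschitz functions, for some $\sigma_0\in\sn(G)$. Then $\|p_{\sigma,n}-q_{\sigma,n}\|<1/5$ for some $\sigma\ge\sigma_0$ and some $n$. But on $C_\sigma$, the first function has oscillation $1$ and the second has oscillation at most $1/5$. So $Y$ is not Fubini.
\vspace{3mm}

(3): With the same ultrafilters, put $X_\sigma=C_\sigma$ and $X'_\sigma=\Sigma_\cV^G C_\sigma$, so that $X_\sigma\sim_G X_\sigma'$. Each $X'_\sigma$ factors onto $[0,1]$, hence so does $\Sigma_\cU^G X_\sigma'$. Now let $f_\sigma\in\rmC(C_\sigma)$ be $\sigma_0$-orbit-Lipschitz for every $\sigma$. If $N\geq 1$ and $\sigma\ge N\sigma_0$, then $Nf_\sigma$ is $\sigma$-orbit-Lipschitz, so $f_\sigma$ has oscillation at most $1/(5N)$. Hence $(f_\sigma)_\cU$ is constant, and $\Sigma_\cU^G X_\sigma$ is a singleton.

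For the last statement, $\tp_G(X_\sigma)=\tp_G(X_\sigma')$ by Theorem~\ref{Thm:Types}, while the two ultracoproducts have different weak types.
\end{proof}

We can now show that Theorems~\ref{Thm:Fubini} and \ref{Thm:Types} need their countability assumption.

\begin{theorem}\label{Thm:Uncountable}
There are an RPC group of weight $\aleph_1$ and a metrizable LRPC group, each of which has flows with $X\preceq_G Y\preceq_G Z$ and $X\not\preceq_G Z$. For these flows, $\tp_G(X)\subseteq\tp_G(Z)$.
\end{theorem}

\begin{proof}
We start with a group $H$ and an infinite family $\langle C_\alpha:\alpha\in\Lambda\rangle$ of $H$-flows, each with a slow sequence $(h_{\alpha,n})_{n\geq 1}$, such that:
\begin{itemize}
\item[$(*)$] for each $\sigma\in\sn(H)$ there is $\alpha\in\Lambda$ such that every $\sigma$-orbit-Lipschitz function on $C_\alpha$ has oscillation at most $1/5$.
\end{itemize}
We then put $K=\{\pm1\}^\Lambda$ and $G=H\times K$.

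For the metrizable example, take $H=S_\infty$, $\Lambda=\sn(H)$, and the flows of Theorem~\ref{Thm:SNLC}(1), and give $K$ the discrete topology. For the RPC example, take $H=S_\infty^{\omega_1}$ and $\Lambda=\omega_1$, and give $K$ the product topology. Here $C_\alpha$ is the $S_\infty$-flow which Theorem~\ref{Thm:SNLC}(1) assigns to the zero semi-norm, with $H$ acting through coordinate $\alpha$. Condition $(*)$ holds because every semi-norm on $H$ vanishes on all but countably many of the factors.

Let $P_\alpha$ be a two-point set on which $K$ acts through coordinate $\alpha$. Let $H$ act trivially on $P_\alpha$, and $K$ trivially on $C_\alpha$. Writing $W^+=W\cup\{\infty\}$ for the one-point compactification, form the $G$-flows
$$X=\Big(\bigsqcup_\alpha P_\alpha\Big)^+\times[0,1],\qquad Y=\Big(\bigsqcup_\alpha (P_\alpha\times[0,1])\Big)^+,\qquad Z=\Big(\bigsqcup_\alpha (P_\alpha\times C_\alpha)\Big)^+.$$

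$X\preceq_G Y$: For finite $s\subseteq\Lambda$, let $\psi_s\colon Y\to X$ be the identity on $P_\alpha\times[0,1]$ for $\alpha\in s$, and send all other points to $(\infty,0)$. These are $G$-maps whose images increase to a dense set. So for a cofinal ultrafilter $\cW$, the map $f\mapsto(f\circ\psi_s)_\cW$ embeds $\rmC(X)$ into $\rmC(\Sigma_\cW^G Y)$.
\vspace{3mm}

$Y\preceq_G Z$: Define $\phi_n\colon Z\to Y$ by $\phi_n(\infty)=\infty$ and $\phi_n(p,c)=(p,h_{\alpha,n}(c))$ on $P_\alpha\times C_\alpha$. These are continuous $K$-equivariant surjections. If $f\in\rmC(Y)$, then continuity at $\infty$ shows that the functions $f(p,\cdot)$ have a common modulus of continuity on $[0,1]$. Hence $\Delta_H(f\circ\phi_n)\to0$. It follows that $(f\circ\phi_n)_{n\geq 1}$ is equicontinuous, and that for non-principal $\cV$, the map $f\mapsto(f\circ\phi_n)_\cV$ embeds $\rmC(Y)$ into $\rmC(\Sigma_\cV^G Z)$.
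\vspace{3mm}

$X\not\preceq_G Z$: Suppose $\theta\colon\rmC(X)\to\rmC(\Sigma_\cU^G Z)$ is an embedding. Let $t\colon X\to[0,1]$ be the projection, and represent $\theta(t)$ by an equicontinuous tuple of functions $t_i\colon Z\to[0,1]$. By $(*)$, there is $\alpha$ such that every $t_i$ has oscillation at most $1/5$ on $\{p\}\times C_\alpha$, for both $p\in P_\alpha$. Let $k\in K$ be the element which is $-1$ exactly at $\alpha$. Let $\chi\in\rmC(X)$ be the indicator function of $\{p\}\times[0,1]$ for one $p\in P_\alpha$, and represent $\theta(\chi)$ by functions $\chi_i\colon Z\to[0,1]$. We have $\chi\cdot(\chi k)=0$, $tk=t$, and $\|\chi t\|=\|\chi(1-t)\|=1$. So for some $i$,
$$\|\chi_i\cdot(\chi_ik)\|<\tfrac14,\qquad\|t_ik-t_i\|<\tfrac15,\qquad\|\chi_it_i\|>\tfrac45,\qquad\|\chi_i(1-t_i)\|>\tfrac45.$$
Every point of $Z$ outside $P_\alpha\times C_\alpha$ is fixed by $k$, so the first inequality gives $\chi_i<1/2$ at such points. The last two inequalities then give points of $P_\alpha\times C_\alpha$ where $t_i>4/5$ and where $t_i<1/5$. But by the second inequality and the choice of $\alpha$, the oscillation of $t_i$ on $P_\alpha\times C_\alpha$ is at most $2/5$, a contradiction.
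\vspace{3mm}

Finally, $\tp_G(X)\subseteq\tp_G(Y)\subseteq\tp_G(Z)$ by Theorem~\ref{Thm:Types}.
\end{proof}

\section{Dynamical property (T)}

We recall \cite[Definition 9.1]{Z}. A flow is \emph{topologically ergodic} if all of its invariant continuous functions are constant. The group $G$ has \emph{Dynamical Property (T)} if ultracoproducts of topologically ergodic flows are topologically ergodic. It has \emph{weak Dynamical Property (T)} if no topologically ergodic flow weakly contains a flow with trivial action and more than one point. The first property clearly implies the second. Zucker shows that compact groups have the first, that non-compact Polish groups do not, and that non-compact locally compact groups do not have the second \cite[Propositions 9.2--9.4]{Z}. Lemma~\ref{Lem:Gadget} settles all remaining cases, given the following theorem of Solecki and Uspenskij.

\begin{fact}[\cite{So, U}]\label{Fact:SU}
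A topological group $G$ is precompact iff for every $V\in\cN(G)$ there is a finite $F\subseteq G$ with $G=FVF$.
\end{fact}

\begin{theorem}
A topological group has Dynamical Property (T) iff it has weak Dynamical Property (T) iff it is precompact.
\end{theorem}

\begin{proof}
A precompact group has the same flows, invariant functions and ultracoproducts as its compact completion, so it has Dynamical Property (T) by \cite[Proposition 9.2]{Z}.

If $G$ is not precompact, then by Fact~\ref{Fact:SU}, Lemma~\ref{Lem:Gadget} applies with $U=G$. Let $C$ be the wedge of the flows $E_{G,n}$ for $n\geq 1$. By the lemma, every invariant $f\in\rmC(C)$ is identically $f(0)$, so $C$ is topologically ergodic. The sequence $(h_{G,n})_{n\geq 1}$ is slow, so $[0,1]\preceq_G C$. Hence $G$ does not have weak Dynamical Property (T).
\end{proof}

\end{document}
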